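\documentclass{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\la{{\langle}}
\def\ra{{\rangle}}
\def\ve{{\varepsilon}}
\def\dd{\,\mathrm{d}}
\def\sd{{\mathsf d}}
\def\sw{{\mathsf w}}
\def\sB{{\mathsf B}}
\def\CD{{\mathcal D}}
\def\CV{{\mathcal V}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\bk{{\boldsymbol{\kappa}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An elementary proof of Bernstein inequalities on the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p$ Bernstein inequalities of Ge and Xu for doubling weights on the simplex.
It treats derivatives of all orders at once, covers $0<p\le\infty$, and quotes only Bernstein's classical
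inequality in one variable. We also deduce their decompositions of the spectral operator, and the resulting
sharp $L^2$ inequalities, from Lagrange's identity.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is a simple proof of the Bernstein inequalities that Ge and Xu \cite{GX} established on the simplex
$$
  \triangle^d := \{x\in\RR^d: x_1\ge0,\ldots,x_{d+1}\ge0\}, \qquad x_{d+1}:=1-x_1-\cdots-x_d .
$$
Its vertices are the coordinate vectors $e_1,\ldots,e_d$ and $e_{d+1}:=0$, and $x_1,\ldots,x_{d+1}$ are the
barycentric coordinates of $x$. For $1\le i<j\le d+1$ put
$$
  \partial_{i,j}:=\la e_i-e_j,\nabla\ra \quad\hbox{and}\quad \phi_{i,j}(x):=\sqrt{\frac{x_ix_j}{x_i+x_j}},
$$
with $\phi_{i,j}(x)=0$ if $x_i=x_j=0$. Thus $\partial_{i,j}=\partial_i-\partial_j$ for $j\le d$, whereas
$\partial_{i,d+1}=\partial_i$, and $\phi_{i,d+1}$ is the function called $\phi_i$ in \cite{GX}. Write $\Pi_n^d$ for
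the real polynomials on $\RR^d$ of total degree at most $n$. The main result of Ge and Xu
\cite[Theorem 3.1]{GX} is that
\begin{equation}\label{eq:intro}
  \big\|\phi_{i,j}^r\partial_{i,j}^r f\big\|_{\sw,p}\le c\,n^r\|f\|_{\sw,p}, \qquad f\in\Pi_n^d,
\end{equation}
for every doubling weight $\sw$ and $1\le p\le\infty$. Here $\|f\|_{\sw,p}^p=\int_{\triangle^d}|f|^p\sw\dd x$ for
finite $p$, and $\|f\|_{\sw,\infty}=\|f\|_\infty$ is the maximum of $|f|$ on $\triangle^d$.

Polynomial inequalities with doubling weights were developed by Mastroianni and Totik \cite{MT} and
Erd\'elyi \cite{Er} in one variable, and by Dai \cite{Dai} in several variables. On the triangle,
\eqref{eq:intro} originates in \cite{X23}. As observed in \cite{BX}, the same factor in front of the derivative
occurs in Baran's pointwise inequality \cite{Ba} for first derivatives.

The only earlier proof of \eqref{eq:intro} known to us is the one in \cite{GX}. It begins with a closed formula
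for the reproducing kernels of the Jacobi weight and, building on \cite{IPX}, estimates a highly localized kernel,
its differences and its derivatives. It then invokes a maximal function theorem and a Marcinkiewicz--Zygmund
inequality from \cite{X21}, removes a boundary layer from the simplex, and reaches $r>1$ by an induction in which
the weight changes at every step.

None of these tools is needed. We use only Bernstein's inequality in its two classical forms
\cite[Section 5.1]{BE},
\begin{equation}\label{eq:B}
  \max|T'|\le n\max|T| \quad\hbox{and}\quad
  |h'(s)|\le \frac{n\max_{[a,b]}|h|}{\sqrt{(s-a)(b-s)}},\quad a<s<b,
\end{equation}
where $T$ is a trigonometric and $h$ an algebraic polynomial of degree at most $n$. The case $p=\infty$ of
\eqref{eq:intro} follows by applying \eqref{eq:B} on a parallelogram inside the simplex. For $p<\infty$, we
apply that case to $fQ_x$, where the polynomial $Q_x$ decays away from $x$ and equals $1$ to order $r$ at $x$.
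The derivatives of $f$ at $x$ are not affected, and one integration in $x$ finishes the proof.

The devices involved have a history. Multiplying by a power of the Dirichlet kernel, applying a Nikolskii
inequality and integrating is a known way to obtain $L^p$ inequalities for trigonometric polynomials; compare
Nevai \cite{Ne} and Lubinsky, M\'at\'e and Nevai \cite{LMN}. Such powers are used with doubling weights in
\cite[Lemma 4.6]{Dai}. Li, Wang and Wang \cite[Theorem 3.6]{LWW} localize a uniform inequality on the ball by a
polynomial multiplier, in the course of a kernel estimate. The Lipschitz bound in the proof of
Lemma~\ref{lem:Nik} is the idea behind Dubiner's distance \cite{Du}. Our contribution is the parallelogram
argument, together with the observation that a multiplier which is flat at $x$ carries the uniform inequality
directly to every doubling weight.

Section 2 is a brief treatment of the sharp $L^2$ inequalities of \cite{GX}. Section 3, which does not depend on
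it, contains the statement and the proof of the main theorem. The letter $c$ stands for positive constants, not
always the same, that do not depend on the degree, on the polynomial or on points of the simplex.

\section{Spectral operator and sharp $L^2$ inequalities}

Let $W_\bk(x)=\prod_{k=1}^{d+1}x_k^{\kappa_k}$ with all $\kappa_k>-1$, let
$|\bk|=\kappa_1+\cdots+\kappa_{d+1}$, and let $\|\cdot\|_{\bk,2}$ be the norm of $L^2(\triangle^d,W_\bk)$.
With the $d\times d$ matrix $A(x)=(x_i\delta_{i,j}-x_ix_j)$, the spectral operator is
\begin{align}\label{eq:D}
  \CD_\bk f &=\sum_{i,j=1}^d A_{i,j}\,\partial_i\partial_j f
     +\sum_{i=1}^d\big(\kappa_i+1-(|\bk|+d+1)x_i\big)\partial_i f\\
   &=W_\bk^{-1}\dv(W_\bk A\nabla f). \notag
\end{align}
On the space $\CV_n^d(W_\bk)$ of orthogonal polynomials of degree $n$, it acts as multiplication by
$-\lambda_n$, where $\lambda_n=n(n+|\bk|+d)$; see \cite[Section 5.3]{DX}.

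For $1\le\ell\le d+1$, let $R_\ell=\la x-e_\ell,\nabla\ra$, and let $E_\ell$ be the set of pairs $(i,j)$ with
$1\le i<j\le d+1$ and $i,j\ne\ell$. The following is \cite[Theorem 2.2]{GX} if $\ell=d+1$ and
\cite[Corollary 2.3]{GX} if $\ell\le d$.

\begin{thm}\label{thm:decomp}
For $1\le \ell\le d+1$, in the interior of $\triangle^d$,
$$
  W_\bk\CD_\bk f=\frac{R_\ell\big(x_\ell(1-x_\ell)^{d-1}W_\bk R_\ell f\big)}{(1-x_\ell)^d}
   +\frac1{1-x_\ell}\sum_{(i,j)\in E_\ell}\partial_{i,j}\big(x_ix_jW_\bk\partial_{i,j}f\big).
$$
\end{thm}

\begin{proof}
Let $\xi\in\RR^d$ and $\xi_{d+1}=0$. Then $\la A\xi,\xi\ra$ is the variance of a random variable that takes the
value $\xi_k$ with probability $x_k$. Subtracting the constant $\xi_\ell$ does not change the variance, so
$\la A\xi,\xi\ra=S-M^2$, where
$$
  S=\sum_{k\ne\ell}x_k(\xi_k-\xi_\ell)^2,\qquad M=\sum_{k\ne\ell}x_k(\xi_k-\xi_\ell)=\la x-e_\ell,\xi\ra .
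$$
Lagrange's identity reads $(1-x_\ell)S-M^2=\sum_{E_\ell}x_ix_j(\xi_i-\xi_j)^2$. Eliminating $S$, we get
\begin{equation}\label{eq:A}
  (1-x_\ell)A=x_\ell(x-e_\ell)(x-e_\ell)^{\mathsf T}+\sum_{(i,j)\in E_\ell}x_ix_j(e_i-e_j)(e_i-e_j)^{\mathsf T}.
\end{equation}
Insert this in \eqref{eq:D}. The theorem follows because $\partial_{i,j}x_\ell=0$ for $(i,j)\in E_\ell$ and
$\dv\big(G\,(x-e_\ell)\big)=R_\ell G+d\,G=(1-x_\ell)^{-d}R_\ell\big((1-x_\ell)^dG\big)$ for smooth $G$.
\end{proof}

\begin{cor}
For $1\le\ell\le d+1$ and $f\in\Pi_n^d$,
$$
  \left\|\sqrt{\frac{x_\ell}{1-x_\ell}}\,R_\ell f\right\|_{\bk,2}^2
  +\sum_{(i,j)\in E_\ell}\left\|\sqrt{\frac{x_ix_j}{1-x_\ell}}\,\partial_{i,j}f\right\|_{\bk,2}^2
  \le\lambda_n\|f\|_{\bk,2}^2,
$$
with equality exactly when $f\in\CV_n^d(W_\bk)$. The constant remains sharp if the sum over $E_\ell$ is omitted.
\end{cor}

\begin{proof}
By \eqref{eq:A}, the left-hand side is $\int\la A\nabla f,\nabla f\ra W_\bk\dd x$. The component of $A\nabla f$
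normal to the face $x_k=0$ is divisible by $x_k$, so integration by parts produces no boundary terms and gives
$-\int f\,\CD_\bk f\,W_\bk\dd x$. If $f=f_0+\cdots+f_n$ with $f_k\in\CV_k^d(W_\bk)$, this equals
$\sum_k\lambda_k\|f_k\|_{\bk,2}^2$. As $\lambda_k$ is strictly increasing, the first assertion follows. For the
second, take, as in \cite{GX}, the Jacobi polynomial $P_n^{(|\bk|-\kappa_\ell+d-1,\kappa_\ell)}(2x_\ell-1)$. It
belongs to $\CV_n^d(W_\bk)$ by \cite[Proposition 5.3.1]{DX} and symmetry, and it is annihilated by
$\partial_{i,j}$ for $(i,j)\in E_\ell$.
\end{proof}

These are the sharp inequalities of \cite[Section 2.2]{GX}. A related pointwise comparison of quadratic forms
appears in \cite[Section 6]{FS}.

\section{$L^p$ inequalities for doubling weights}

We state the main theorem in the first subsection and prove its uniform case in the second. The third subsection
contains two lemmas, and the fourth completes the proof.

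\subsection{Main result}
For $x\in\triangle^d$, the point $\sqrt x:=(\sqrt{x_1},\ldots,\sqrt{x_{d+1}})$ lies on the unit sphere
$\mathbb S^d$. The distance on the simplex is the geodesic distance between such points,
$$
  \sd(x,y):=\arccos\la\sqrt x,\sqrt y\ra\in[0,\pi/2].
$$
Let $\sB(x,\rho)=\{y\in\triangle^d:\sd(x,y)\le\rho\}$ and $\sw(E)=\int_E\sw\dd x$. A function $\sw\ge0$ with
$0<\sw(\triangle^d)<\infty$ is a {\it doubling weight} if, for some constant $c_\sw$,
\begin{equation}\label{eq:doubling}
  \sw(\sB(x,2\rho))\le c_\sw\,\sw(\sB(x,\rho)),\qquad x\in\triangle^d,\quad\rho>0 .
\end{equation}
Every ball then has positive mass. Imposing \eqref{eq:doubling} only for $\rho\le\rho_0$, as in \cite{GX}, defines
the same class. Indeed, balls of radius $\rho_0$ whose centers are at most $\rho_0$ apart then have comparable
masses, so these masses are bounded below by compactness and connectedness, which takes care of $\rho>\rho_0$.

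\begin{thm}\label{thm:main}
Let $\sw$ be a doubling weight, $0<p\le\infty$ and $n,r\in\NN_0$. Then every $f\in\Pi_n^d$ satisfies
$$
  \big\|\phi_{i,j}^r\partial_{i,j}^r f\big\|_{\sw,p}\le c\,n^r\|f\|_{\sw,p},\qquad 1\le i<j\le d+1,
$$
where $c$ depends only on $d$, $p$, $r$ and $c_\sw$.
\end{thm}

For $p\ge1$, the cases $j=d+1$ and $j\le d$ are the two inequalities of \cite[Theorem 3.1]{GX}. The theorem is
trivial if $r=0$ or $n=0$, so we assume $n,r\ge1$ from now on.

The dependence of $c$ on $r$ is not displayed in \cite{GX}, but it is present in the proof there and in the
restatement \cite[Theorem 2.2]{BX}. It cannot be dropped. To see this, let $f_n(x)=T_n(1-2x_1)$, where $T_n$ is
the Chebyshev polynomial, so that $\|f_n\|_\infty=1$. Since $T_n(1-2u/n^2)\to\cos(2\sqrt u)$ locally uniformly
in $u\in\mathbb C$, the value of $n^{-r}\phi_{1,d+1}^r\partial_1^rf_n$ at $(u/n^2)e_1$, for fixed $u>0$, tends to
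$$
  u^{r/2}\frac{\mathrm d^r}{\mathrm du^r}\cos(2\sqrt u)=(-1)^r\sqrt{\pi z/2}\,J_{r-1/2}(z),\qquad z=2\sqrt u .
$$
At $z=r-\frac12$ this has size $r^{1/6}$, because the Bessel function satisfies
$J_\nu(\nu)\sim c\,\nu^{-1/3}$ \cite[Section 8.2]{Wa}. This remark plays no part in the proof.

\subsection{Inequality in the uniform norm}

\begin{prop}\label{prop:sup}
For $f\in\Pi_n^d$, $x\in\triangle^d$ and $1\le i<j\le d+1$,
$$
  \big|\phi_{i,j}(x)^r\,\partial_{i,j}^rf(x)\big|\le(6rn)^r\|f\|_\infty .
$$
\end{prop}

\begin{proof}
Put $\phi=\phi_{i,j}(x)$, which we may assume to be positive, and $I=[-\phi^2/2,\,1/4]$. If $s,t\in I$, then
$1-s-t\ge\frac12$. Since $\phi^2\le\min\{x_i,x_j\}$, all barycentric coordinates of $(1-s-t)x+se_i+te_j$ are
nonnegative. Hence the polynomial
$$
  g(s,t):=f\big((1-s-t)x+se_i+te_j\big)
$$
is bounded by $\|f\|_\infty$ on the square $I^2$. By the chain rule,
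$(\partial_s-\partial_t)^rg(0,0)=\partial_{i,j}^rf(x)$.

We now iterate \eqref{eq:B} in the usual way, on the nested intervals $I_k=\frac krI$, $0\le k\le r$. A point of
$I_{k-1}$ is at least $\phi^2/(2r)$ away from the left endpoint of $I_k$ and at least $1/(4r)$ away from the right
one. The product of these distances exceeds $\phi^2/(3r)^2$. Applying \eqref{eq:B} in $s$ and in $t$ therefore
gives
$$
  \max_{I_{k-1}^2}|(\partial_s-\partial_t)h|\le\frac{6rn}{\phi}\max_{I_k^2}|h|,\qquad h\in\Pi_n^2 .
$$
Use this with $h=(\partial_s-\partial_t)^{r-k}g$ for $k=1,\ldots,r$, and note that $I_0=\{0\}$ and $I_r=I$.
\end{proof}

\subsection{Nikolskii inequality and polynomial cut-off}
The first lemma bounds the maximum of a polynomial by a weighted integral.

\begin{lem}\label{lem:Nik}
Let $\sw$ be a doubling weight, $0<p<\infty$ and $N\in\NN$. For $g\in\Pi_N^d$,
$$
  \|g\|_\infty^p\le2^pc_\sw^3\int_{\triangle^d}\frac{|g(y)|^p\,\sw(y)}{\sw(\sB(y,1/N))}\dd y .
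$$
\end{lem}

\begin{proof}
On each great circle of $\mathbb S^d$, the function $u\mapsto g(u_1^2,\ldots,u_d^2)$ is a trigonometric
polynomial of degree at most $2N$, bounded by $\|g\|_\infty$. By \eqref{eq:B},
$$
  |g(y)-g(z)|\le2N\,\sd(y,z)\,\|g\|_\infty,\qquad y,z\in\triangle^d .
$$
Choose $z$ with $|g(z)|=\|g\|_\infty$, and let $B=\sB(z,1/(4N))$. For $y\in B$ we have
$|g(y)|\ge\frac12\|g\|_\infty$ and $\sw(\sB(y,1/N))\le\sw(\sB(z,2/N))\le c_\sw^3\,\sw(B)$. So the integral over
$B$ alone is at least $2^{-p}c_\sw^{-3}\|g\|_\infty^p$.
\end{proof}

The second lemma provides the multiplier. It does not involve the weight.

\begin{lem}\label{lem:cutoff}
Let $m,n,r\in\NN$. For each $x\in\triangle^d$ there is a $Q_x\in\Pi_{(r+1)mn}^d$ such that $1-Q_x$ and all its
derivatives of order at most $r$ vanish at $x$, and
$$
  |Q_x(y)|\le c\,\big(1+n\,\sd(x,y)\big)^{-2m},\qquad y\in\triangle^d,
$$
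where $c$ depends only on $d$, $m$ and $r$.
\end{lem}

\begin{proof}
Let $U$ be the polynomial of degree $n-1$ given by $U(\cos\theta)=\sin n\theta/(n\sin\theta)$. It satisfies
$U(1)=1$, and both $|U(t)|$ and $n\sqrt{1-t^2}\,|U(t)|$ are at most $1$ on $[-1,1]$. Define
$$
  q(y):=\sum_{\ve\in\{-1,1\}^{d+1}}U(t_\ve)^{2m},\qquad t_\ve:=\sum_{k=1}^{d+1}\ve_k\sqrt{x_k}\sqrt{y_k}.
$$
As a polynomial in $\sqrt{y_1},\ldots,\sqrt{y_{d+1}}$, the sum is even in each variable, so $q\in\Pi_{mn}^d$.
Clearly $0\le q\le2^{d+1}$ on $\triangle^d$, and the term $\ve=(1,\ldots,1)$ shows that $q(x)\ge1$. Since
$|t_\ve|\le\cos\sd(x,y)$, we have $\sqrt{1-t_\ve^2}\ge\frac2\pi\sd(x,y)$, whence
$|U(t_\ve)|\le\pi/(1+n\,\sd(x,y))$. Thus $q$ has the required decay. Now set
$$
  Q_x:=1-\big(1-q/q(x)\big)^{r+1}.
$$
Then $1-Q_x$ is the $(r+1)$-st power of a polynomial that vanishes at $x$. Moreover, expanding the power and using
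$0\le q/q(x)\le q\le2^{d+1}$, we get $|Q_x|\le c\,q$ on $\triangle^d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Proposition~\ref{prop:sup} settles the case $p=\infty$. Let $0<p<\infty$, let $m$ be the least positive integer with
$4^{mp}\ge2c_\sw$, and put $N=n+(r+1)mn$.

Fix $x\in\triangle^d$. The polynomial $fQ_x\in\Pi_N^d$ has the same derivatives at $x$ as $f$, up to order $r$.
Apply Proposition~\ref{prop:sup} and then Lemma~\ref{lem:Nik} to $fQ_x$. By the decay of $Q_x$, and since $N/n$ is
a constant,
\begin{align*}
  \big|\phi_{i,j}(x)^r\,\partial_{i,j}^rf(x)\big|^p
   &\le(6rN)^{rp}\,\|fQ_x\|_\infty^p\\
   &\le c\,n^{rp}\int_{\triangle^d}\frac{|f(y)|^p\,\sw(y)}{(1+N\sd(x,y))^{2mp}\,\sw(\sB(y,1/N))}\dd y .
\end{align*}
Multiply by $\sw(x)$, integrate in $x$, and exchange the two integrals. To estimate the inner one, split the
simplex into the sets on which $2^k\le1+N\sd(x,y)<2^{k+1}$. By \eqref{eq:doubling} and the choice of $m$,
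$$
  \int_{\triangle^d}\frac{\sw(x)\dd x}{(1+N\sd(x,y))^{2mp}}
  \le\sum_{k=0}^\infty4^{-mpk}c_\sw^{k+1}\,\sw(\sB(y,1/N))\le2c_\sw\,\sw(\sB(y,1/N)).
$$
The masses of the balls cancel, and we are left with
$\|\phi_{i,j}^r\partial_{i,j}^rf\|_{\sw,p}^p\le c\,n^{rp}\|f\|_{\sw,p}^p$. \qed

\end{document}
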